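\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
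\newcommand{\md}{\,\mathrm{d}}
\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\ }

\begin{document}

\title{Sharp and uniform-in-time homogenisation for $P(\phi)_2$ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogenisation of dynamical $P(\phi)_2$ with bounded measurable coefficients. In the periodic case we find the exact order of the error in every negative Sobolev space $\hH^{-s}$, uniformly in time. Without periodicity, $G$-convergence of the elliptic operators is enough, and its rate passes to the solutions with an arbitrarily small loss in the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

This article determines how fast the solution to
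\begin{equation}\label{eq:main}
\d_t\phi_\eps=\lL_\eps\phi_\eps-\phi_\eps^{\diamond(2n-1)}+\xi\;,\qquad \lL_\eps=\div(a_\eps\nabla)\;,
\end{equation}
approaches its homogenised limit, and what has to be assumed on $a_\eps$ for it to do so. The equation is posed on a bounded Lipschitz domain $\dD\subset\R^2$ with Dirichlet boundary condition. The noise $\xi$ is white in space and time, $n\ge2$, and the power is Wick ordered with respect to the stationary linear solution. We write $N=2n-1$. The only standing assumption on coefficients is the following.

\begin{assumption}\label{as:a}
A constant $\Lambda\ge1$ is fixed. All coefficients belong to the class $\aA$ of measurable maps $a:\R^2\to\R^{2\times2}$ with $a(x)v\cdot v\ge\Lambda^{-1}|v|^2$ and $|a(x)v|\le\Lambda|v|$ for all $x,v$.
\end{assumption}

The main example is $a_\eps=a(\cdot/\eps)$ with $a$ $1$-periodic. The homogenised operator is then $\lL_0=\div(\widehat a\nabla)$, where
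\begin{equation*}
\widehat a\,\mathbf e_j=\int_{\T^2}a(\mathbf e_j+\nabla\chi_j)\;,\qquad
\div\big(a(\mathbf e_j+\nabla\chi_j)\big)=0\ \text{ on }\T^2\;,\qquad\int_{\T^2}\chi_j=0\;.
\end{equation*}
We enlarge $\Lambda$ so that $a_0:=\widehat a\in\aA$. The corrector of the transpose $a^\top$ is denoted by $\chi^*=(\chi_1^*,\chi_2^*)$. It vanishes exactly when both rows of $a$ are divergence free. For scalar $a$, this means that $a$ is constant.

Solutions are understood in the sense of Da Prato and Debussche (\cite{DD03}). For $a\in\aA$, let $\lL_a=\div(a\nabla)$ and $S_a(t)=e^{t\lL_a}$. We regularise the noise by the Dirichlet heat semi-group, and set
\begin{equation*}
\psi_a^{(\delta)}(t)=\int_{-\infty}^tS_a(t-r)e^{\delta\Delta}\xi(r)\md r\;,\quad
C_a^{(\delta)}=\E|\psi_a^{(\delta)}(t)|^2\;,\quad
\Psi_{k,a}^{(\delta)}=H_k\big(\psi_a^{(\delta)};C_a^{(\delta)}\big)\;,
\end{equation*}
where $H_k(\cdot\,;C)$ is the Hermite polynomial with variance $C$. The regularised equation is
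\begin{equation}\label{eq:reg}
\d_t\phi=\lL_a\phi-H_N\big(\phi;C_a^{(\delta)}\big)+e^{\delta\Delta}\xi\;,\qquad\phi(0)=f\;,
\end{equation}
with deterministic $f$. Its solution is $\phi_a^{(\delta)}=\psi_a^{(\delta)}+u_a^{(\delta)}$, where the remainder solves
\begin{equation}\label{eq:u}
\d_tu=\lL_au-F_a^{(\delta)}(u)\;,\qquad F_a^{(\delta)}(u)=\sum_{k=0}^N\binom Nk\Psi_{k,a}^{(\delta)}u^{N-k}\;,
\end{equation}
with $u(0)=f-\psi_a^{(\delta)}(0)$. These processes converge as $\delta\to0$ (Theorems~\ref{th:linear} and~\ref{th:remainder}). The limits are denoted by $\psi_a$, $u_a$ and $\phi_a$, and a subscript $a_\eps$ is shortened to $\eps$. For $\eps\in(0,\frac12]$, let
\begin{equation*}
r_s(\eps)=\begin{cases}\eps^s\;,&0<s<1\;,\\ \eps|\log\eps|^{1/2}\;,&s=1\;,\\ \eps\;,&s>1\;.\end{cases}
\end{equation*}
Let $\hH^s$ be the Sobolev scale of the Dirichlet Laplacian. We can now state the main result.

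\begin{thm}\label{th:main}
Let $\dD$ be convex or of class $\cC^{1,1}$, let $a\in\aA$ be $1$-periodic and $a_\eps=a(\cdot/\eps)$, and let $\phi_\eps(0)=\phi_0(0)\in L^\infty(\dD)$. Then for all $s,t_0>0$,
\begin{equation}\label{eq:upper}
\sup_{t\ge t_0}\E\|u_\eps(t)-u_0(t)\|_{L^2}\lesssim\eps\;,\qquad
\sup_{t\ge t_0}\E\|\phi_\eps(t)-\phi_0(t)\|_{\hH^{-s}}\lesssim r_s(\eps)\;.
\end{equation}
If $\chi^*\not\equiv0$, then for all sufficiently small $\eps$ we also have
\begin{equation}\label{eq:lower}
\inf_{t\ge t_0}\E\|\phi_\eps(t)-\phi_0(t)\|_{\hH^{-s}}\gtrsim r_s(\eps)\;.
\end{equation}
On bounded time intervals all moments are controlled: for $p,T\ge1$ and $\kappa>0$,
\begin{equation}\label{eq:moments}
\E\Big(\sup_{t\in(0,T]}t^{\frac12+\kappa}\|u_\eps(t)-u_0(t)\|_{L^2}\Big)^p\lesssim\eps^p\;.
\end{equation}
\end{thm}

The proof compares two arbitrary coefficients. It therefore also gives a statement without periodicity, in terms of
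\begin{equation*}
\fd(a,b)=\|\lL_a^{-1}-\lL_b^{-1}\|_{L^2\to L^2}\;.
\end{equation*}

\begin{thm}\label{th:general}
Let $\gamma\in(0,1)$ and let $\kappa>0$ be sufficiently small. Let $a,b\in\aA$, let the initial data $f_a,f_b$ lie in a bounded subset of $\cC^{-\kappa}$, and put $\mathfrak r=\fd(a,b)^\gamma+\|f_a-f_b\|_{\cC^{-\kappa}}$. Then for all $t_0>0$ and $p,T\ge1$,
\begin{gather*}
\sup_{t\ge t_0}\E\Big(\|u_a(t)-u_b(t)\|_{L^2}+\|\phi_a(t)-\phi_b(t)\|_{\hH^{-2}}\Big)\lesssim\mathfrak r\;,\\
\E\Big(\sup_{t\in(0,T]}t\,\|u_a(t)-u_b(t)\|_{L^2}\Big)^p\lesssim\mathfrak r^p\;.
\end{gather*}
\end{thm}

By Rellich's theorem, $\fd(a_\eps,a_0)\to0$ is the same as $G$-convergence of $\lL_\eps$ to $\lL_0$.

\begin{cor}\label{cor:iff}
Let $(a_\eps)_{\eps\in[0,1]}\subset\aA$, and let $\phi_\eps(0)\to\phi_0(0)$ in $\cC^{-\kappa}$ with $\kappa$ sufficiently small. Then $\psi_\eps\to\psi_0$ in probability in $\cC([0,T];\cC^{-\kappa})$ if and only if $\fd(a_\eps,a_0)\to0$. In that case
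\begin{equation*}
\E\Big(\sup_{t\in(0,T]}t^{\frac\alpha2+2\kappa}\|u_\eps(t)-u_0(t)\|_{\cC^{\alpha'}}\Big)^p\to0
\end{equation*}
for all $p\ge1$ and all $0<\alpha'<\alpha<1$ such that $\|S_\eps(t)\|_{L^\infty\to\cC^\alpha}\lesssim t^{-\alpha/2}$ uniformly in $\eps$. The last condition always holds for some $\alpha=\alpha_0(\Lambda,\dD)>0$.
\end{cor}

The closest earlier result is due to Chen and Xu (\cite[Theorem~1.2]{CX23}). They proved convergence of $\psi_\eps$ and $u_\eps$ on bounded time intervals, for symmetric H\"older continuous periodic coefficients on smooth domains. Their argument for $u_\eps$ is by compactness and gives no rate. In their setting every $\alpha<1$ is allowed in Corollary~\ref{cor:iff}, by the gradient bounds recalled in \cite[Appendix~A]{CX23}. They also asked about random coefficients. Stationary ergodic coefficients $G$-converge almost surely (\cite[Chapter~7]{JKO94}), so the corollary settles this case when the medium is independent of the noise.

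Hairer and Singh (\cite{HS23}) treated $\phi^4_2$ on the torus with H\"older continuous space-time periodic coefficients, with joint limits in $(\eps,\delta)$ and explicit counter-terms. More singular equations were studied in \cite{CFX24,CX24,HS25}, and \cite{HS25} notes that its proofs yield a small polynomial rate. All these works need periodic coefficients that are at least H\"older continuous. Linear equations were considered in \cite{HK12,CR22}. For a fixed operator, see \cite{CY26} for well-posedness on rough spaces and \cite{CS25} for coefficients correlated with the noise. We are not aware of an earlier sharp rate, or of a bound uniform in time, for the homogenisation of a nonlinear singular stochastic PDE.

The obstacle to a sharp rate is the product of $u_\eps-u_0$ with a Wick power in $\cC^{-\kappa}$. It requires spatial regularity above $\kappa$, and there the corrector term is already larger than $\eps^{1-\kappa}$. We avoid this loss by regarding the Wick powers as distributions in \emph{time} with values in bounded functions of space. Products become Young integrals, and an $L^2$ bound on resolvents is the only input from homogenisation that the nonlinear argument needs. Long times are reached through an exponential contraction of the flow in mean, which is linear in the distance between the initial data.

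Several tools are borrowed. Young integration against analytic semi-groups is developed in \cite{GLT06}. The resolvent bound in Lemma~\ref{lem:periodic} is of the type proved by Suslina (\cite{Sus16}), and we derive it with Dirichlet correctors as in \cite{KLS13}. The a priori bound is a version of the one in \cite{TW18}, proved with a solution-dependent cutoff and the maximum principle as in \cite{GH19}. Lemma~\ref{lem:nelson} adapts an argument of Nelson (\cite{Nel66}); moments of the linearised $\phi^4_2$ flow were obtained differently in \cite{KT22}. The contraction combines generalised couplings (\cite{HMS11,BKS20}) with order preservation, which was used for synchronisation in \cite{BS20,GT20}.

\begin{rmk}
The upper bounds hold uniformly for the regularised equations with small $\delta$, so $\eps$ and $\delta$ may be sent to $0$ in any manner. Also, by \eqref{eq:apriori} and \eqref{eq:contraction}, the solution started at time $-T$ converges to a stationary solution as $T\to\infty$. Hence \eqref{eq:upper} bounds the Wasserstein-$1$ distance on $\hH^{-s}$ between the stationary laws by a multiple of $r_s(\eps)$.

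The bounds that are uniform in time concern the first moment only, and time-dependent coefficients are not covered. Theorem~\ref{th:main} and Lemma~\ref{lem:periodic} show that $\gamma>1$ is impossible in Theorem~\ref{th:general}. We do not decide the case $\gamma=1$.
\end{rmk}

\subsection*{Organisation of the article}

Section~\ref{sec:linear} contains the Gaussian estimates. Section~\ref{sec:remainder} gives a priori bounds and the contraction for a single coefficient. In Section~\ref{sec:convergence} we compare two coefficients and prove the results above. The appendices collect semi-group estimates and functional inequalities.

\subsection*{Notations}

Functions on $\dD$ are extended by zero. For $0<|\alpha|<1$, $\cC^\alpha$ consists of the elements of $B^\alpha_{\infty,\infty}(\R^2)$ supported in $\overline\dD$. For $\alpha>0$ we use the H\"older norm. For $\alpha<0$ we use $\sup_{\lambda\le1}\lambda^{-\alpha}\|f*\varphi^\lambda\|_{L^\infty}$, where $\varphi^\lambda=\lambda^{-2}\varphi(\cdot/\lambda)$ and $\varphi\in\cC_c^\infty$ is a fixed probability density. Let $(e_j,\lambda_j)$ be the Dirichlet eigenpairs of $-\Delta$, so that $\lambda_j\asymp j$. Then $\|f\|_{\hH^s}^2=\sum_j\lambda_j^s|\scal{f,e_j}|^2$, and $\hH^1=H_0^1(\dD)$.

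The kernel of $S_a(t)$ is $G_a(t;x,y)$, and $\rR_a(z)=(z-\lL_a)^{-1}$. When two coefficients are compared, we write $\bar S=S_a-S_b$, $\fd=\fd(a,b)$ and
\begin{equation*}
\fd_\theta=\sup_{\mu\ge1}\mu^{1-\theta}\|\rR_a(\mu)-\rR_b(\mu)\|_{L^2\to L^2}\;.
\end{equation*}
With $\alpha_0$ as in \eqref{eq:nash}, we fix exponents
\begin{equation}\label{eq:kappa}
\theta\in[\tfrac12,1)\;,\qquad0<\kappa\le\min\Big\{\frac{\alpha_0}2,\frac{1-\theta}{4N}\Big\}\;.
\end{equation}
For an operator-valued kernel we write $(k*f)(t)=\int_0^tk(t-r)f(r)\md r$. Constants may depend on $\dD$, $\Lambda$, $n$ and the parameters of a statement. They never depend on $\eps$ or $\delta$. Except in lower bounds, they are uniform over $\aA$.

\section{The stationary linear part}\label{sec:linear}

We measure the Wick powers both as distributions in space and as distributions in time:
\begin{equation*}
\tn\zeta=\sup_{t\in[0,1]}\|\zeta(t)\|_{\cC^{-\kappa}}+\sup_{0\le s<t\le1}(t-s)^{\kappa-1}\Big\|\int_s^t\zeta(r)\md r\Big\|_{L^\infty}\;.
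\end{equation*}
This section proves two theorems. By stationarity, the first holds on every time interval of length one.

\begin{thm}\label{th:linear}
Let $a,b\in\aA$ and $\delta\in(0,1]$. Below, $k$ ranges over $0,\dots,N$.

\emph{(i)} There is a random variable $K=K_a\ge2$ with $\|K\|_{L^p_\omega}\lesssim p^{N/2}$ uniformly in $p\ge2$, such that $\tn{\Psi_{k,a}^{(\delta)}}\le K$ and the following holds almost surely. For every $M\ge1$ there is $\ell\in[\delta,1]$ with
\begin{equation}\label{eq:cutoff}
\begin{gathered}
\max_k\tn{\Psi_{k,a}^{(\delta)}-\Psi_{k,a}^{(\ell)}}\le M^{-1}\;,\qquad\|C_a^{(\ell)}\|_{L^\infty}\lesssim\log(KM)\;,\\
\|\psi_a^{(\ell)}\|_{L^\infty([0,1]\times\dD)}\lesssim K^2M^{1/N^2}\;.
\end{gathered}
\end{equation}
Moreover, $\Psi_{k,a}^{(\delta)}$ converges in $L^p_\omega\cC([0,1];\cC^{-\kappa})$ as $\delta\to0$, uniformly in $a$.

\emph{(ii)} There is a random variable $Z$ with $\|Z\|_{L^p_\omega}\lesssim_p\fd_\theta$ such that, for $0\le s<t\le1$ and $j\in\{0,1\}$,
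\begin{align}
\Big\|\int_s^t\big(\Psi_{k,a}^{(\delta)}-\Psi_{k,b}^{(\delta)}\big)\md r\Big\|_{\hH^{\kappa-1}}&\le Z(t-s)^{\frac32-\theta-2\kappa}\;,\label{eq:wickdiff}\\
\big\|\d_t^j\big(S_a(t)\psi_a^{(\delta)}(0)-S_b(t)\psi_b^{(\delta)}(0)\big)\big\|_{L^2}&\le Zt^{-\theta-\kappa-j}\;.\label{eq:datadiff}
\end{align}

\emph{(iii)} For $\gamma\in(0,1)$, we have $\E\|\psi_a^{(\delta)}(t)-\psi_b^{(\delta)}(t)\|_{\hH^{-2}}^2\lesssim\fd^{2\gamma}$, and this also holds for $\delta=0$.
\end{thm}

For the second theorem, fix a real $\eta\in\cC_c^\infty(\dD)$ with $\|\eta\|_{L^2}=1$, and let $g_k(x)=\eta(x)e^{ik\cdot x}$ for $k\in\Z^2$.

\begin{thm}\label{th:linper}
In the setting of Theorem~\ref{th:main}, $\E\|\psi_\eps(t)-\psi_0(t)\|_{\hH^{-s}}^2\lesssim r_s(\eps)^2$. If $\chi^*\not\equiv0$, the reverse inequality holds for small $\eps$. More precisely, there are then a non-empty open cone $\kK\subset\R^2$ and $B\ge1$ such that
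\begin{equation}\label{eq:mode}
\E|\scal{\psi_\eps(t)-\psi_0(t),g_k}|^2\gtrsim\eps^2\qquad\text{for }k\in\kK\cap\Z^2\;,\quad B\le|k|\le(B^2\eps)^{-1}\;.
\end{equation}
\end{thm}

We begin with two lemmas on Wick powers.

\begin{lem}\label{lem:wick}
Let $X,Y$ be continuous fields in the first Wiener chaos, and let $\rho_X,\rho_Y,\Gamma$ be the covariances of $X$, $Y$ and $X-Y$. For every finite signed measure $\mu$ with compact support,
\begin{equation*}
\E\Big|\int(X^{\diamond k}-Y^{\diamond k})\md\mu\Big|^2\le k\,k!\sum_{i+j=k-1}\iint\Gamma\rho_X^i\rho_Y^j\md\mu\md\mu\;.
\end{equation*}
\end{lem}
\begin{proof}
Write $X(z)=\xi(x_z)$ and $Y(z)=\xi(y_z)$. Then $X^{\diamond k}(z)-Y^{\diamond k}(z)$ is the multiple Wiener integral $I_k$ of $\sum_{i+j=k-1}x_z^{\otimes i}\otimes(x_z-y_z)\otimes y_z^{\otimes j}$. Integrate against $\mu$ and apply $\E|I_k(h)|^2\le k!\|h\|^2$ to each term.
\end{proof}

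\begin{lem}\label{lem:dyadic}
Fix $a\in\aA$ and omit it from the notation. For $0<\ell\le\ell'\le1\wedge2\ell$ and $\sigma>0$,
\begin{equation*}
\big\|\,\tn{\Psi_k^{(\ell)}-\Psi_k^{(\ell')}}\,\big\|_{L^2_\omega}\lesssim\ell^{\kappa/7}\;,\qquad
\big\|\,\|\psi^{(\ell)}\|_{L^\infty([0,1]\times\dD)}\big\|_{L^2_\omega}\lesssim\ell^{-\sigma}\;.
\end{equation*}
Also, $\|C^{(\ell)}\|_{L^\infty}\lesssim\log(2/\ell)$.
\end{lem}
\begin{proof}
The kernel of $\psi^{(\ell)}(t,x)$ at time $t-r$ is $g^\ell_{r,x}=e^{\ell\Delta}G(r;x,\cdot)$. By \eqref{eq:gauss} and \eqref{eq:table},
\begin{equation}\label{eq:g}
\|g^\ell_{r,x}\|_{L^2}^2\lesssim(r+\ell)^{-1}e^{-cr}\;,
\end{equation}
which gives the bound on $C^{(\ell)}$. Similarly, by \eqref{eq:nash} and \eqref{eq:table},
\begin{equation*}
\|g^\ell_{r,x}-g^\ell_{r,y}\|_{L^2}^2\lesssim|x-y|^{2\alpha_0}r^{-1-\alpha_0}\;,\qquad\|g^\ell_{r+h,x}-g^\ell_{r,x}\|_{L^2}^2\lesssim h^2r^{-3}\;.
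\end{equation*}
We use these for $r\ge|x-y|$ and $r\ge\sqrt h$ respectively, and \eqref{eq:g} for smaller $r$. This gives $\E|\psi^{(\ell)}(z)-\psi^{(\ell)}(z')|^2\lesssim\ell^{-1}|z-z'|^{\alpha_0/2}$. By Kolmogorov's criterion, with $\beta=\kappa/4$,
\begin{equation}\label{eq:crude}
\big\|\,\|\Psi_k^{(\ell)}\|_{\cC^\beta([0,1]\times\R^2)}\big\|_{L^2_\omega}\lesssim\ell^{-N}\;,\qquad1\le k\le N\;.
\end{equation}
The bound on $\psi^{(\ell)}$ now follows from Lemma~\ref{lem:sup}.

Let $\bar g=g^\ell-g^{\ell'}$. Since $\|G(r;x,\cdot)\|_{\hH^1}\lesssim r^{-1}$, we have $\|\bar g_{r,x}\|_{L^2}^2\lesssim\ell^{-1}\wedge\ell r^{-2}$. By \eqref{eq:gauss}, we also have $|\scal{\bar g_{r+h,x},\bar g_{r,y}}|\lesssim d^{-2}$ with $d=\sqrt h+|x-y|$. Integrating in $r$, the covariance of $\psi^{(\ell)}-\psi^{(\ell')}$ at parabolic distance $d$ satisfies
\begin{equation*}
|\Gamma|\lesssim1\wedge(\sqrt\ell/d)\le\ell^{\kappa/2}d^{-\kappa}\;.
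\end{equation*}
For $\zeta=\Psi_k^{(\ell)}-\Psi_k^{(\ell')}$, the norm $\tn\zeta$ is the sum of the supremum norms of the fields
\begin{equation*}
(t,x,\lambda)\mapsto\lambda^\kappa\!\int\zeta(t,x-\lambda y)\varphi(y)\md y\;,\qquad(s,t,x)\mapsto|t-s|^\kappa\!\int_0^1\zeta(s+r(t-s),x)\md r
\end{equation*}
on fixed boxes in $\R^4$. By Lemma~\ref{lem:wick}, both have pointwise variance $\lesssim\ell^{\kappa/2}\log^N(2/\ell)\lesssim\ell^{\kappa/3}$. Their $\cC^\beta$ norms are controlled by \eqref{eq:crude}, so Lemma~\ref{lem:sup} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
(i) Let $\nu=\kappa/8$. Let $\ell$ range over $\{2^j\delta:j\ge0\}\cap(0,1]$, with largest element $\ell_*$. Define
\begin{equation*}
K=2+\sum_k\tn{\Psi_k^{(\ell_*)}}+\sum_k\sum_{\ell<\ell_*}\ell^{-\nu}\tn{\Psi_k^{(\ell)}-\Psi_k^{(2\ell)}}+\sum_\ell\ell^{\nu/N^2}\|\psi^{(\ell)}\|_{L^\infty}\;.
\end{equation*}
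The moment bound follows from Lemma~\ref{lem:dyadic}, \eqref{eq:crude}, and hypercontractivity for Wiener chaos with values in a Banach space. Telescoping gives $\tn{\Psi_k^{(\delta)}}\le K$ and $\tn{\Psi_k^{(\delta)}-\Psi_k^{(\ell)}}\le K\ell^\nu$. Take the largest $\ell$ with $K\ell^\nu\le1/M$, or $\ell=\delta$ if there is none. In either case $\ell^{-\nu}\le2KM$, and \eqref{eq:cutoff} follows. Lemma~\ref{lem:dyadic} also gives the Cauchy property as $\delta\to0$.

(ii) For a time lag $h\in(0,1]$, the covariance of $\psi_a^{(\delta)}-\psi_b^{(\delta)}$ is the kernel of the operator
\begin{equation*}
\Gamma_h=\int_0^\infty\bar S(r+h)e^{2\delta\Delta}\bar S(r)^*\md r\;.
\end{equation*}
We apply Lemma~\ref{lem:diff}, placing the Hilbert--Schmidt norm on the first factor, and get
\begin{equation*}
\|\Gamma_h\|_{L^2\to L^2}+h^{1/2}\|\Gamma_h\|_{\HS}\lesssim\fd_\theta^2\,h^{1-2\theta}\log(2/h)\;.
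\end{equation*}
The covariances of $\psi_a^{(\delta)}$ and $\psi_b^{(\delta)}$ have the form $\int_0^\infty\scal{g^\delta_{r+h,x},g^\delta_{r,y}}\md r$. By Lemma~\ref{lem:schur} and \eqref{eq:g}, multiplying a kernel by one of them increases either norm by at most a factor $C\log(2/h)$. Hence each kernel $\Gamma\rho_X^i\rho_Y^j$ in Lemma~\ref{lem:wick} defines an operator $T_h$ with
\begin{equation*}
\|T_h\|_{L^2\to L^2}+h^{1/2}\|T_h\|_{\HS}\lesssim\fd_\theta^2\,h^{1-2\theta-\kappa}\;.
\end{equation*}
Use the operator norm for $j\le1/h$, and Cauchy--Schwarz for $j>1/h$. This gives
\begin{equation*}
\sum_j\lambda_j^{\kappa-1}|\scal{T_he_j,e_j}|\lesssim\fd_\theta^2\,h^{1-2\theta-2\kappa}\;,
\end{equation*}
which is integrable at $h=0$. By Lemma~\ref{lem:wick}, the left side of \eqref{eq:wickdiff} has second moment $\lesssim\fd_\theta^2(t-s)^{3-2\theta-2\kappa}$. Hypercontractivity and Kolmogorov's criterion give \eqref{eq:wickdiff}.

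Next let $y(t)=S_a(t)\psi_a^{(\delta)}(0)-S_b(t)\psi_b^{(\delta)}(0)$. This is a Gaussian process, and for $j\le2$,
\begin{equation*}
\E\|\d_t^jy(t)\|_{L^2}^2\le\int_t^\infty\|\d_r^j\bar S(r)\|_{\HS}^2\md r\lesssim\fd_\theta^2\,t^{-2\theta-2j}\;.
\end{equation*}
Then \eqref{eq:datadiff} follows from
\begin{equation*}
\sup_{t\le1}t^{\theta+\kappa+j}\|\d_t^jy(t)\|_{L^2}\le\|\d_t^jy(1)\|_{L^2}+\int_0^1r^{\theta+\kappa+j}\|\d_r^{j+1}y(r)\|_{L^2}\md r\;.
\end{equation*}

(iii) Let $\rR_a^\top$ be the resolvent for $a^\top$. The It\^o isometry and Plancherel's theorem give, for $\mu\ge0$,
\begin{align}
\E|\scal{\psi_a(t)-\psi_b(t),g}|^2&=\int_0^\infty\|\bar S(r)^*g\|_{L^2}^2\md r\;,\label{eq:ito}\\
\int_0^\infty e^{-2\mu r}\|\bar S(r)^*g\|_{L^2}^2\md r&=\frac1{2\pi}\int_\R\|(\rR_a^\top-\rR_b^\top)(\mu+i\tau)g\|_{L^2}^2\md\tau\;.\label{eq:planch}
\end{align}
Regularising the noise only decreases the left side of \eqref{eq:ito}. By \eqref{eq:res}, the function $(1-z\rR_b^\top(z))e_j=-\rR_b^\top(z)\lL_b^*e_j$ has $L^2$ norm $\lesssim\scal z^{-1/2}j^{1/2}$. So \eqref{eq:resid} with $\mu=0$ gives
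\begin{equation*}
\|(\rR_a^\top-\rR_b^\top)(i\tau)e_j\|_{L^2}\lesssim\big(\fd\,j^{\frac12}\scal\tau^{-\frac12}\big)\wedge\scal\tau^{-1}\le\fd^\gamma j^{\frac\gamma2}\scal\tau^{\frac\gamma2-1}\;.
\end{equation*}
The $j$-th mode therefore has variance $\lesssim\fd^{2\gamma}j^\gamma$, which is summable against $\lambda_j^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linper}]
For dyadic $J$, let $v_J=\sum_{J\le j<2J}\int_0^\infty\|\bar S(r)^*e_j\|_{L^2}^2\md r$. We claim that $v_J\lesssim1\wedge\eps^2J$. The upper bound then follows from \eqref{eq:ito}, because $\sum_JJ^{-s}(1\wedge\eps^2J)\asymp r_s(\eps)^2$.

By \eqref{eq:table}, $\sum_j\lambda_j\|\bar S(r)^*e_j\|_{L^2}^2\lesssim r^{-2}$. Hence $v_J\lesssim\int_0^\infty J\wedge(Jr^2)^{-1}\md r\lesssim1$. For the other bound, split the integral at $r=1/J$. By Lemmas~\ref{lem:diff} and~\ref{lem:periodic}, large times contribute at most $\int_{1/J}^\infty\|\bar S(r)\|_{\HS}^2\md r\lesssim\eps^2J$. For $j<2J$ and $\operatorname{Re}z=J$, the expansion \eqref{eq:expansion} gives
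\begin{equation*}
\|(\rR_\eps^\top-\rR_0)(z)e_j\|_{L^2}\lesssim\eps J^{1/2}|z|^{-1}\;.
\end{equation*}
By \eqref{eq:planch} with $\mu=J$, small times contribute $\lesssim\eps^2$ for each $j$. This proves the claim.

Now suppose $\chi^*\not\equiv0$, and let $\omega=\chi^*\cdot k/|k|$. There are an open cone $\kK$ and $c_0>0$ with $\int_{\T^2}\omega^2\ge c_0$ for $k\in\kK$. Let $\operatorname{Re}z\ge|k|^2\ge1$. We take $g=g_k$ in \eqref{eq:expansion} and integrate against $w=\omega(\cdot/\eps)\overline{g_k}$, which is bounded in $L^2$. We have
\begin{equation*}
\Xi_\eps\cdot\nabla g_k=i\eps\big(|k|\,\omega(\cdot/\eps)-\vartheta_\eps\cdot k\big)g_k+O_{L^2}(\eps)\;.
\end{equation*}
The function $\omega$ has mean zero, and $\|\nabla(\eta^2\vartheta_\eps)\|_{L^1}\lesssim1$ by \eqref{eq:cacc}. So \eqref{eq:osc} gives
\begin{equation*}
\int(\Xi_\eps\cdot\nabla g_k)\,w=i\eps|k|\Big(\int_{\T^2}\omega^2+O\big(\eps+|k|^{-1}\big)\Big)\;.
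\end{equation*}
For $y=\rR_\eps^\top(z)(\Xi_\eps\cdot\nabla g_k)$, the bounds \eqref{eq:osc} and \eqref{eq:res} give
\begin{equation*}
\Big|\int yw\Big|\lesssim\eps\big(\|\nabla y\|_{L^2}+|k|\|y\|_{L^2}\big)\lesssim\eps^2|k||z|^{-1/2}\;.
\end{equation*}
Together with $\|g_k\|_{\hH^2}\lesssim|k|^2$, this yields
\begin{equation*}
C\|(\rR_\eps^\top-\rR_0)(z)g_k\|_{L^2}\ge\frac{\eps|k|}{|z|}\Big(c_0-C\big(|k|^{-1}+\eps|z|^{\frac12}+|k||z|^{-\frac12}\big)\Big)\;.
\end{equation*}
Take $z=\mu+i\tau$ with $\mu=B^2|k|^2$ and $|\tau|\le\mu$. For $k$ as in \eqref{eq:mode}, the bracket is at least $c_0-4C/B$, which exceeds $c_0/2$ for large $B$. Now \eqref{eq:ito} and \eqref{eq:planch} give \eqref{eq:mode}.

Finally, multiplication by $\eta$ maps $H^s(\R^2/2\pi\Z^2)$ boundedly into $\hH^s$. This is clear for even integers $s\ge0$, and follows for all $s\ge0$ by interpolation. By duality,
\begin{equation}\label{eq:bessel}
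\sum_k(1+|k|)^{-2s}|\scal{f,g_k}|^2\lesssim\|f\|_{\hH^{-s}}^2\;,\qquad s\ge0\;.
\end{equation}
Summing \eqref{eq:mode} over $k$ gives the lower bound $r_s(\eps)^2$.
\end{proof}

\section{The remainder equation}\label{sec:remainder}

In this section $a\in\aA$ and $\delta\in(0,1]$ are fixed and mostly omitted from the notation. Let $\xX_T$ be the space of continuous maps $u:(0,T]\to\cC^{2\kappa}$ with finite norm $\sup_tt^{2\kappa}\|u(t)\|_{\cC^{2\kappa}}$. Let $\Phi_t(f)$ be the solution to \eqref{eq:reg}, and let $\cC_0$ be the space of continuous functions on $\overline\dD$ that vanish on $\d\dD$.

\begin{thm}\label{th:remainder}
\emph{(i)} For every $u(0)\in\cC^{-\kappa}$ and $T>0$, equation \eqref{eq:u} has a unique mild solution in $\xX_T$. There is a constant $A\ge1$, independent of $u(0)$, such that for $t\le1$,
\begin{equation}\label{eq:apriori}
\|u(t)\|_{\cC^{2\kappa}}\le(K/t)^A\;,\qquad\|u(t)\|_{\cC^{2\kappa}}\le\big(K+\|u(0)\|_{\cC^{-\kappa}}\big)^At^{-2\kappa}\;.
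\end{equation}
For $f\in\cC^{-\kappa}$, the remainder $u^{(\delta)}$ converges in probability in $\xX_T$ as $\delta\to0$. The limit is the unique solution to \eqref{eq:u} with the limiting Wick powers.

\emph{(ii)} There are $c,\delta_0>0$ such that, uniformly over $\delta\le\delta_0$, $t\ge0$ and $f,\tilde f\in\cC_0$,
\begin{equation}\label{eq:contraction}
\E\|\Phi_t(f)-\Phi_t(\tilde f)\|_{L^2}\lesssim e^{-ct}\|f-\tilde f\|_{L^2}\;.
\end{equation}
\end{thm}

\subsection{Local existence}\label{sec:local}

Let $R=K+\|u(0)\|_{\cC^{-\kappa}}$. By \eqref{eq:products},
\begin{equation}\label{eq:F}
\|F(u)(t)\|_{\cC^{-\kappa}}\lesssim K\big(1+\|u(t)\|_{\cC^{2\kappa}}\big)^N\;,
\end{equation}
and there is a corresponding Lipschitz bound. We also have
\begin{equation*}
\|S(t)\|_{\cC^{-\kappa}\to\cC^{2\kappa}}\lesssim t^{-2\kappa}\;,\qquad t^{2\kappa}\int_0^t(t-r)^{-2\kappa}r^{-2N\kappa}\md r\lesssim t^{1-2N\kappa}\;.
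\end{equation*}
So $u\mapsto S(\cdot)u(0)-S*F(u)$ is a contraction on a ball of radius $CR$ in $\xX_\tau$, where $\tau=R^{-A_0}$ and $A_0$ is a large constant. The same bounds give uniqueness, and locally Lipschitz dependence on $u(0)$ and on $\Psi_k\in\cC([0,1];\cC^{-\kappa})$. Adding a bounded affine map on $L^\infty$ to $F$ only changes the existence time.

\subsection{A priori bounds}

\begin{lem}\label{lem:apriori}
Let $R\ge K$, $A\ge1$ and $T\le1$. Suppose $u\in\xX_T$ solves $\d_tu=\lL u-F(u)+g$, where $\|g(t)\|_{L^\infty}\le(R/t)^A(1+\|u(t)\|_{L^\infty})$. Then $\|u(t)\|_{\cC^{2\kappa}}\le(R/t)^{A'}$ on $(0,T]$, where $A'$ depends on $A$ but not on $R$, $T$ or $u(0)$.
\end{lem}
\begin{proof}
Let $U(t)=1+\sup_{s\in[t,T]}\|u(s)\|_{\cC^{2\kappa}}$ and fix $t\le T/3$. Choose $\ell$ as in \eqref{eq:cutoff} with $M=U(t)^N$. Then $\|F^{(\ell)}(u)-F(u)\|_{\cC^{-\kappa}}\lesssim1$ on $[t,T]$. Hence
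\begin{equation*}
y(s)=\int_t^sS(s-r)\big(F^{(\ell)}(u)-F(u)\big)(r)\md r
\end{equation*}
satisfies $\|y(s)\|_{\cC^{2\kappa}}\lesssim1$. On $[t,T]$, the function $v=u-y$ is a bounded weak solution to
\begin{equation*}
\d_tv=\lL v-Q\;,\qquad Q=H_N\big(v+y+\psi^{(\ell)};C^{(\ell)}\big)-g\;.
\end{equation*}
Put $B=(R/t)^{A_1}U(t)^{1/N}$. Since $R/t\ge2$, we can choose $A_1$ so that $B$ exceeds any fixed multiple of
\begin{equation*}
t^{-1}+\|y+\psi^{(\ell)}\|_{L^\infty}+\|C^{(\ell)}\|_{L^\infty}^{1/2}+\|g\|_{L^\infty}^{1/N}
\end{equation*}
on $[t,T]$. Then $Q\operatorname{sgn}v\ge\frac12|v|^N$ wherever $|v|\ge B$. The function
\begin{equation*}
\bar v(s)=B+\big(\tfrac{N-1}2(s-t)\big)^{-1/(N-1)}
\end{equation*}
satisfies $\bar v'\ge-\frac12\bar v^N$ and blows up at $s=t$. Testing the equation with $(\pm v-\bar v)_+$ shows that $|v|\le\bar v$. So $|v|\le2B$ and $|Q|\lesssim B^N$ on $[2t,T]$.

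For $s\ge3t$, Duhamel's formula on $[s-\tau,s]$ with $\tau=B^{1-N}\le t$ gives
\begin{equation*}
\|v(s)\|_{\cC^{2\kappa}}\lesssim\tau^{-\kappa}B+\tau^{1-\kappa}B^N\lesssim B^{3/2}\;.
\end{equation*}
As $N\ge3$, we obtain $U(3t)\le(R/t)^{A_2}U(t)^{1/2}$ for some $A_2$. We iterate this inequality. Since $u\in\xX_T$, we have $U(3^{-j}t)^{2^{-j}}\to1$, and so $U(t)\le(9R/t)^{2A_2}$ for all $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:remainder}(i)]
Lemma~\ref{lem:apriori} with $g=0$ excludes blow-up and gives the first bound in \eqref{eq:apriori}. The second follows from Section~\ref{sec:local} for $t\le\tau$, and from the first for $t\ge\tau$. These bounds are tight as $\delta\to0$. Convergence thus follows from Theorem~\ref{th:linear}(i) and the locally Lipschitz dependence on the data.
\end{proof}

Differences of solutions satisfy a linear equation, because
\begin{equation}\label{eq:V}
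F(u)-F(\tilde u)=V\,(u-\tilde u)\;,\qquad V=N\int_0^1H_{N-1}\big(\psi^{(\delta)}+\sigma u+(1-\sigma)\tilde u;C^{(\delta)}\big)\md\sigma\;.
\end{equation}
For $R\ge2$, we write $\eE(R)=\exp(C\log^{n-1}R)$, where $C$ may change from line to line. This quantity absorbs constants and powers of $R$. It has moments of all orders whenever $R$ has stretched exponential tails, as $K$ does.

\begin{lem}\label{lem:nelson}
Suppose $R\ge K$ and $\|u(t)\|_{\cC^{2\kappa}},\|\tilde u(t)\|_{\cC^{2\kappa}}\le(R/t)^A$ for $t\le1$. Then for all $w\in\hH^1$,
\begin{equation*}
-\scal{V(t),w^2}\le\frac1{4\Lambda}\|\nabla w\|_{L^2}^2+\mu(t)\|w\|_{L^2}^2\;,\qquad\mu(t)=C_A\log^{n-1}(R/t)\;.
\end{equation*}
In particular, $\exp\int_0^1\mu(t)\md t\le\eE(R)$.
\end{lem}
\begin{proof}
Choose $\ell$ as in \eqref{eq:cutoff} with $M=M_0(R/t)^{AN}$. Let $V^{(\ell)}$ be given by \eqref{eq:V} with $\ell$ in place of $\delta$. Then $\|V(t)-V^{(\ell)}(t)\|_{\cC^{-\kappa}}\lesssim1/M_0$. By \eqref{eq:duality} and \eqref{eq:products}, this difference contributes at most $\frac1{4\Lambda}\|\nabla w\|_{L^2}^2$ if the constant $M_0$ is large. Even Hermite polynomials are bounded below, so $H_{2n-2}(x;c)\ge-Cc^{n-1}$ by scaling. Hence $V^{(\ell)}(t)\ge-C\log^{n-1}(KM)$.
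\end{proof}

\subsection{Long time probabilistic bounds}

Since $\delta>0$, equation \eqref{eq:reg} is a classical reaction-diffusion equation, and $V$ is bounded below by a deterministic constant depending on $\delta$. Its solutions form a Markov process on $\cC_0$, with semi-group denoted by $P_t$. They preserve order, as one sees by testing the equation for a difference with its positive part.

\begin{proof}[Proof of Theorem~\ref{th:remainder}(ii)]
Let $r=\|f-\tilde f\|_{L^2}$ and $w(t)=\Phi_t(f)-\Phi_t(\tilde f)$, so that $\d_tw=\lL w-Vw$. The first bound in \eqref{eq:apriori}, Lemma~\ref{lem:nelson} and the energy identity give
\begin{equation}\label{eq:lip}
\sup_{t\le1}\|w(t)\|_{L^2}+\|\nabla w\|_{L^2([0,1]\times\dD)}\le\eE(K)r\;,\qquad\E\|w(1)\|_{L^2}^2\lesssim(r\wedge1)^2\;.
\end{equation}
We first show that $P_2$ is a contraction for a suitable metric, and then use the order to pass from laws to solutions driven by the same noise.

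\step1 Let $m\ge1$ and $\delta\le(2\Lambda m)^{-1}$. Let $\phi=\Phi(f)$. Let $\tilde\phi$ solve \eqref{eq:reg} from $\tilde f$, with $\xi$ replaced by $\xi+mv$, where $v=\phi-\tilde\phi$. Its remainder satisfies the assumptions of Lemma~\ref{lem:apriori} with $R=mK$. So it exists on $[0,1]$, and Lemma~\ref{lem:nelson} applies with this $R$. We have
\begin{equation*}
\d_tv=\lL v-Vv-me^{\delta\Delta}v\;,\qquad\scal{e^{\delta\Delta}v,v}\ge\|v\|_{L^2}^2-\delta\|\nabla v\|_{L^2}^2\;.
\end{equation*}
Therefore $\|v(t)\|_{L^2}\le e^{-mt}\eE(mK)r$, where the constant in $\eE$ does not depend on $m$. In particular, $\E\|v(1)\|_{L^2}\le\eta_mr$ with $\eta_m\to0$ as $m\to\infty$.

The deterministic lower bound on $V$ shows that $\sup_{t\le1}\|v(t)\|_{L^2}$ is a bounded random variable. Girsanov's theorem thus gives $P_1\Theta(\tilde f)=\E[\zZ\Theta(\tilde\phi(1))]$ for bounded measurable $\Theta$, where
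\begin{equation*}
\log\zZ=-m\int_0^1\scal{v(t),\xi(\mathrm dt)}-\frac{m^2}2\int_0^1\|v(t)\|_{L^2}^2\md t\;,\qquad\E|\log\zZ|\le C_m(r+r^2)\;.
\end{equation*}

\step2 For $\varrho>0$, consider the metric $d(f,\tilde f)=1-e^{-r/\varrho}$. Let $\Theta$ be $1$-Lipschitz for $d$. After adding a constant, $0\le\Theta\le1$. Using $\zZ\ge\zZ\wedge1\ge e^{-|\log\zZ|}$ and Jensen's inequality, we get
\begin{align*}
P_1\Theta(f)-P_1\Theta(\tilde f)&\le\E\big[1-\zZ\wedge1+(\zZ\wedge1)\,d(\phi(1),\tilde\phi(1))\big]\\
&=1-\E\big[(\zZ\wedge1)e^{-\|v(1)\|_{L^2}/\varrho}\big]\\
&\le1-\exp\big(-C_m(r+r^2)-\eta_mr/\varrho\big)\;.
\end{align*}
Apply this to $\Phi_1(f)$ and $\Phi_1(\tilde f)$. Jensen's inequality and the second bound in \eqref{eq:lip} give
\begin{equation*}
|P_2\Theta(f)-P_2\Theta(\tilde f)|\le1-\exp\big(-C(C_m+\eta_m/\varrho)(r\wedge1)\big)\;.
\end{equation*}
Fix $m$ with $C\eta_m\le\frac14$, then $\varrho$ with $CC_m\le\frac1{4\varrho}$, and set $\delta_0=(2\Lambda m)^{-1}$. The right side is then at most
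\begin{equation*}
1-e^{-(r\wedge1)/(2\varrho)}\le q\,d(f,\tilde f)\;,\qquad q=\big(1+e^{-1/(2\varrho)}\big)^{-1}<1\;.
\end{equation*}

\step3 By \eqref{eq:lip}, the function $\Theta(f)=\E\int_\dD\Phi_1(f)$ is Lipschitz for $d$. So $P_{2j}\Theta$ has Lipschitz constant $\lesssim q^j$. Using \eqref{eq:lip} for the remaining time, we get $|\E\int_\dD w(t)|\lesssim e^{-ct}r$ for all $t\ge0$. We apply this to $f\vee\tilde f$ and $f\wedge\tilde f$, which are also at distance $r$. Since $|w(t)|\le\Phi_t(f\vee\tilde f)-\Phi_t(f\wedge\tilde f)$, it follows that
\begin{equation*}
\E\|w(t)\|_{L^1}\lesssim e^{-ct}r\;.
\end{equation*}
Let $x(t)=\E\|w(t)\|_{L^2}$. By \eqref{eq:lip} and the Markov property,
\begin{equation*}
x(t+1)\lesssim\int_t^{t+1}x(s)\md s\;,\qquad\int_t^{t+1}\E\|\nabla w(s)\|_{L^2}\md s\lesssim x(t)\;.
\end{equation*}
We insert $\|w\|_{L^2}\le\sigma\|\nabla w\|_{L^2}+C_\sigma\|w\|_{L^1}$ with $\sigma$ small, and find $x(t+1)\le\frac12x(t)+Ce^{-ct}r$. This implies \eqref{eq:contraction}, with a smaller $c$.
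\end{proof}

\section{Convergence}\label{sec:convergence}

We now compare the remainders for two coefficients. The weighted norms $\|\cdot\|_{\gamma,\eta;X}$ and $[\,\cdot\,]_{\alpha,\eta;X}$ are defined in \eqref{eq:norms}. They measure time regularity $\gamma$ and $\alpha-1$ respectively. The point of the next theorem is that it is linear in $\fd_\theta$.

\begin{thm}\label{th:stability}
Let $a,b\in\aA$ and $\delta\in[0,\delta_0]$. Let the initial data $f_a,f_b$ lie in a bounded subset of $\cC^{-\kappa}$, and put $\fe=\|S_a(\cdot)f_a-S_b(\cdot)f_b\|_{1,-\theta;L^2}$. Then $w=u_a^{(\delta)}-u_b^{(\delta)}$ satisfies
\begin{align}
\Big\|\sup_{t\in(0,T]}t^{\theta+\kappa}\|w(t)\|_{L^2}\Big\|_{L^p_\omega}&\lesssim_{p,T}\fd_\theta+\fe\;,\label{eq:finite}\\
\sup_{t\ge1}\E\|w(t)\|_{L^2}&\lesssim\fd_\theta+\fe\;.\label{eq:infinite}
\end{align}
\end{thm}
\begin{proof}
By Theorem~\ref{th:remainder}(i) and Fatou's lemma we may assume $\delta>0$, and we omit it from the notation. For arbitrary $u_a(0),u_b(0)\in\cC^{-\kappa}$, set
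\begin{gather*}
R=K_a+K_b+\|u_a(0)\|_{\cC^{-\kappa}}+\|u_b(0)\|_{\cC^{-\kappa}}\;,\\
E_1(t)=S_a(t)u_a(0)-S_b(t)u_b(0)\;,\qquad Z'=\fd_\theta+Z+\|E_1\|_{1,-\theta-\kappa;L^2}\;.
\end{gather*}
The first three steps prove the pathwise bound
\begin{equation}\label{eq:pathwise}
\|w(t)\|_{L^2}\le\eE(R)\,Z'\,t^{-\theta-\kappa}\;,\qquad t\le1\;.
\end{equation}
We write $x\preceq y$ if $x\le R^Cy$ for some constant $C$.

\step1 We first bound the time regularity of $u=u_a$; the same bounds hold for $u_b$. By \eqref{eq:apriori} and \eqref{eq:F}, $[F_a(u)]_{1,1-2N\kappa;\cC^{-\kappa}}\preceq1$. Lemma~\ref{lem:young}(ii) for $S_a:\cC^{-\kappa}\to L^\infty$ gives
\begin{equation*}
\|u\|_{1-\kappa,-\kappa;L^\infty}\preceq1\;.
\end{equation*}
Let $V$ be defined by \eqref{eq:V}, so that $F_b(u_a)-F_b(u_b)=Vw$. Both $F_a(u_a)$ and $V$ are sums of Wick powers times monomials of degree at most $N$ in $u_a,u_b$. Since $[\Psi_k]_{1-\kappa,1-\kappa;L^\infty}\le R$, Lemma~\ref{lem:young}(i) gives
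\begin{equation}\label{eq:FV}
[F_a(u_a)]_{1-\kappa,1-(N+1)\kappa;L^\infty}+[V]_{1-\kappa,1-(N+1)\kappa;L^\infty}\preceq1\;.
\end{equation}
Next, Lemma~\ref{lem:young}(ii) for $S_a:L^2\to\hH^1$ gives $\|u\|_{\frac12-\kappa,-\frac12-\kappa;\hH^1}\preceq1$. Using $\nabla u^j=ju^{j-1}\nabla u$, we obtain
\begin{equation}\label{eq:powers}
\|u^j\|_{\frac12-\kappa,-\frac12-N\kappa;\hH^1}\preceq1\;,\qquad1\le j\le N\;.
\end{equation}

\step2 By Duhamel's formula, $w=E-S_b*(Vw)$, where $E=E_1-E_2-E_3$ and
\begin{equation*}
E_2=\bar S*F_a(u_a)\;,\qquad E_3=S_b*\big(F_a(u_a)-F_b(u_a)\big)\;.
\end{equation*}
Let $\eta=1-\theta-(N+2)\kappa$, which is positive by \eqref{eq:kappa}. Lemma~\ref{lem:diff}, Lemma~\ref{lem:young}(ii) and \eqref{eq:FV} give
\begin{equation*}
\|E_2\|_{1-\theta-\kappa,\eta;L^2}\preceq\fd_\theta\;.
\end{equation*}
For $E_3$, put $\alpha=\frac32-\theta-2\kappa$, so that $\alpha+\frac12-\kappa>1$. By \eqref{eq:products} and duality, the product maps $\hH^{\kappa-1}\times\hH^1$ to $\hH^{-1}$. Hence \eqref{eq:wickdiff}, \eqref{eq:powers} and Lemma~\ref{lem:young}(i) give
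\begin{equation*}
[F_a(u_a)-F_b(u_a)]_{\alpha,\eta;\hH^{-1}}\preceq Z\;.
\end{equation*}
Lemma~\ref{lem:young}(ii) for $S_b:\hH^{-1}\to L^2$ then gives $\|E_3\|_{\alpha-\frac12,\eta-\frac12;L^2}\preceq Z$. Since $\alpha-\frac12\ge2\kappa$ and $\theta\ge\frac12$, we conclude that
\begin{equation}\label{eq:E}
\|E\|_{2\kappa,-\theta-\kappa;L^2}\preceq Z'\;.
\end{equation}

\step3 Let $E'=-S_b*(VE)$. By \eqref{eq:FV}, \eqref{eq:E} and Lemma~\ref{lem:young}(i), $[VE]_{1-\kappa,\eta;L^2}\preceq Z'$. No spatial regularity of $E$ is used here. Lemma~\ref{lem:young}(ii) gives
\begin{equation*}
\|E'(t)\|_{L^2}\preceq Z'\;,\qquad\|E'(t)\|_{\hH^1}\preceq Z't^{\eta-\frac12}\;.
\end{equation*}
The function $v=w-E-E'$ solves
\begin{equation*}
\d_tv=\lL_bv-Vv-VE'\;,\qquad v(0)=0\;.
\end{equation*}
It is an energy solution, because $V$, $E'$ and $v$ are functions with $Vv+VE'\in L^2([0,1]\times\dD)$ for fixed $\delta>0$. By \eqref{eq:apriori}, $\|V(t)\|_{\cC^{-\kappa}}\preceq t^{-2N\kappa}$. So \eqref{eq:duality} and \eqref{eq:products} give
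\begin{equation*}
\|V(t)E'(t)\|_{\hH^{-1}}\preceq Z't^{\eta-\frac12-2N\kappa}\;.
\end{equation*}
This is square integrable, since $(3N+2)\kappa<1-\theta$. Lemma~\ref{lem:nelson} yields
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\|v\|_{L^2}^2\le2\mu(t)\|v\|_{L^2}^2+C\|VE'\|_{\hH^{-1}}^2\;.
\end{equation*}
By Gronwall's lemma, $\|v(t)\|_{L^2}\le\eE(R)Z'$. This proves \eqref{eq:pathwise}.

\step4 For the data in the theorem, \eqref{eq:datadiff} gives $Z'\lesssim\fd_\theta+\fe+Z$, and $R$ has stretched exponential tails. So \eqref{eq:finite} holds for $T=1$.

Now restart at a time $s\ge\frac12$. By \eqref{eq:apriori}, the $\cC^{2\kappa}$ norms of $u_a(s)$ and $u_b(s)$ have stretched exponential tails, uniformly in $s$. By Lemma~\ref{lem:diff}, the new $E_1$ satisfies
\begin{equation}\label{eq:restart}
\|E_1\|_{1,-\theta-\kappa;L^2}\lesssim\fd_\theta\|u_a(s)\|_{L^2}+\|w(s)\|_{L^2}\;.
\end{equation}
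Taking $s=\frac12,1,\frac32,\dots$ and using H\"older's inequality, we get \eqref{eq:finite} for all $T$.

For $t\ge1$, choose $0=t_0<\dots<t_J=t$ with steps in $[\frac12,1]$. Let $U_{s,t}$ be the flow of the remainder equation for $b$. Put $v_1=u_b(t_1)$, and $v_j=U_{t_{j-1},t_j}(u_a(t_{j-1}))$ for $j\ge2$. Then
\begin{equation*}
w(t)=\sum_{j=1}^J\Big(U_{t_j,t}\big(u_a(t_j)\big)-U_{t_j,t}(v_j)\Big)\;.
\end{equation*}
We have $\E\|u_a(t_j)-v_j\|_{L^2}\lesssim\fd_\theta+\fe$ uniformly in $j$. For $j=1$ this is \eqref{eq:finite}. For $j\ge2$ it follows from \eqref{eq:pathwise} with equal data at time $t_{j-1}$, in which case the last term in \eqref{eq:restart} is absent.

The $j$-th summand is the difference of two solutions to \eqref{eq:reg} for $b$, started at time $t_j$ from $\psi_b(t_j)+u_a(t_j)$ and $\psi_b(t_j)+v_j$. These data lie in $\cC_0$ and are independent of the noise after $t_j$. By \eqref{eq:contraction}, the summand has mean $L^2$ norm $\lesssim e^{-c(t-t_j)}(\fd_\theta+\fe)$. Summing over $j$ gives \eqref{eq:infinite}.
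\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\theta=\frac12$. We may assume that $\kappa$ satisfies \eqref{eq:kappa}. By Lemmas~\ref{lem:diff} and~\ref{lem:periodic}, $\fd_{1/2}+\fe\lesssim\eps$. Theorems~\ref{th:stability} and~\ref{th:linper} then give \eqref{eq:upper} and \eqref{eq:moments}.

For \eqref{eq:lower}, recall that a centred Gaussian vector $X$ in a Hilbert space satisfies $\E\|X\|\ge c(\E\|X\|^2)^{1/2}$ with an absolute constant $c>0$. If $s\le1$, then $\eps=o(r_s(\eps))$. The remainder is negligible, and \eqref{eq:lower} follows from Theorem~\ref{th:linper}.

If $s>1$, the remainder has to be prevented from cancelling the linear part. Fix $J$ frequencies $k\in\kK\cap\Z^2$ with $|k|\ge B$, and let $|f|_J^2$ be the sum of $|\scal{f,g_k}|^2$ over them. By \eqref{eq:bessel}, $|f|_J\lesssim\|f\|_{L^2}$ uniformly in $J$. For small $\eps$, the bounds \eqref{eq:mode} and \eqref{eq:upper} give
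\begin{equation*}
\E|\phi_\eps(t)-\phi_0(t)|_J\ge\big(c\sqrt J-C\big)\eps\;,\qquad t\ge t_0\;,
\end{equation*}
with $c,C$ independent of $J$. Fix $J$ large and use $|f|_J\lesssim_{J,s}\|f\|_{\hH^{-s}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Choose $\theta>\gamma$, and $\kappa$ as in \eqref{eq:kappa} with $\theta(1-2\kappa)\ge\gamma$. By Lemma~\ref{lem:diff} and \eqref{eq:table}, the norm $\|\bar S(\cdot)f\|_{1,-\theta;L^2}$ is controlled both by $\fd_\theta\|f\|_{L^2}$ and by $\|f\|_{\hH^{-1}}$. Interpolating and using $\cC^{-\kappa}\subset\hH^{-2\kappa}$, we get
\begin{equation*}
\fe\lesssim\fd_\theta^{1-2\kappa}+\|f_a-f_b\|_{\cC^{-\kappa}}\;.
\end{equation*}
Since $\fd_\theta\lesssim\fd^\theta\lesssim1$, the claims follow from Theorems~\ref{th:stability} and~\ref{th:linear}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose $\fd(a_\eps,a_0)\to0$. For fixed $\ell>0$, Theorem~\ref{th:linear}(iii) and \eqref{eq:crude} show that $\psi_\eps^{(\ell)}\to\psi_0^{(\ell)}$ uniformly on $[0,T]\times\dD$, in probability. The limit $\ell\to0$ is uniform in $\eps$ by Theorem~\ref{th:linear}(i), so $\psi_\eps\to\psi_0$.

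The assumption on $\alpha$ gives $\|S_\eps(t)\|_{\cC^{-\kappa}\to\cC^\alpha}\lesssim t^{-\alpha/2-\kappa}$. By Duhamel's formula, \eqref{eq:apriori} and \eqref{eq:F}, all moments of $\sup_{t\le T}t^{\alpha/2+\kappa}\|u_\eps(t)\|_{\cC^\alpha}$ are bounded uniformly in $\eps$. Interpolation with Theorem~\ref{th:general} gives convergence in $\cC^{\alpha'}$ on each interval $[t_0,T]$. The extra factor $t^\kappa$ takes care of $(0,t_0]$.

Conversely, suppose $\psi_\eps\to\psi_0$. For Gaussian variables, convergence in probability implies convergence in $L^2_\omega$. So the right side of \eqref{eq:ito} tends to zero for $g=e_j$. Let $T_\eps=\lL_0^{-1}-\lL_\eps^{-1}=\int_0^\infty\bar S(r)\md r$. As $\bar S$ decays exponentially, uniformly in $\eps$, we get $T_\eps^*e_j\to0$ for every $j$. The operators $T_\eps$ are uniformly bounded from $L^2$ to $\hH^1$, so
\begin{equation*}
\|T_\eps\|_{L^2\to L^2}^2\le\sum_{j\le J}\|T_\eps^*e_j\|_{L^2}^2+CJ^{-1}\;.
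\end{equation*}
Let $\eps\to0$ and then $J\to\infty$.
\end{proof}

\appendix

\section{Green function and semi-group estimates}

We first recall standard facts, all uniform over $a\in\aA$. Write $\scal z=1+|z|$, and let $\Sigma=\{\operatorname{Re}z\ge-c(1+|\operatorname{Im}z|)\}$ with $c$ small. By the Lax--Milgram lemma, for $z\in\Sigma$,
\begin{equation}\label{eq:res}
\scal z^{\frac12}\|\rR_a(z)\|_{L^2\to L^2}+\|\rR_a(z)\|_{L^2\to\hH^1}+\|\rR_a(z)\|_{\hH^{-1}\to L^2}\lesssim\scal z^{-\frac12}\;,
\end{equation}
and $S_a(t)=\frac1{2\pi i}\int_{\d\Sigma}e^{zt}\rR_a(z)\md z$. The semi-group is positive and contractive on $L^\infty$. Its kernel satisfies (\cite{Aro68}, \cite[Chapter~6]{Ouh05})
\begin{equation}\label{eq:gauss}
|\d_t^jG_a(t;x,y)|\lesssim t^{-1-j}e^{-c|x-y|^2/t}\;,\qquad j\le2\;.
\end{equation}
By the De Giorgi--Nash estimate up to a Lipschitz boundary (\cite[Chapter~III, \S10]{LSU68}), there is $\alpha_0\in(0,1)$ such that
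\begin{equation}\label{eq:nash}
\|S_a(t)\|_{L^\infty\to\cC^\alpha}\lesssim t^{-\alpha/2}\;,\qquad0<\alpha\le\alpha_0\;.
\end{equation}
We have $\|G_a(t;x,\cdot)\|_{L^1}\le1$. Since $G_a(t;x,\cdot)=S_a(t/2)^*G_a(t/2;x,\cdot)$, we also have $\|G_a(t;x,\cdot)\|_{\hH^1}\lesssim t^{-1}$. So \eqref{eq:duality} defines $S_a(t)$ on $\cC^{-\kappa}$. Combining these facts by the semi-group property, we get for $j\le2$
\begin{equation}\label{eq:table}
\|\d_t^jS_a(t)\|_{X\to Y}\lesssim t^{-\sigma-j}e^{-ct}
\end{equation}
in each of the following cases:
\begin{equation*}
\begin{array}{c|cccccc}
X&L^2&L^2&\hH^{-1}&L^2&\cC^{-\kappa}&\cC^{-\kappa}\\
Y&L^2&\hH^1&L^2&L^\infty&L^\infty&\cC^{2\kappa}\\ \hline
\sigma&0&1/2&1/2&1/2&\kappa&2\kappa
\end{array}
\end{equation*}
The fourth case implies $\|\d_t^jS_a(t)\|_{\HS}\lesssim t^{-1/2-j}e^{-ct}$.

\begin{lem}\label{lem:diff}
For $a,b\in\aA$, we have $\fd\lesssim\fd_\theta\lesssim\fd^\theta$, and for $j\le2$,
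\begin{equation*}
\|\d_t^j\bar S(t)\|_{L^2\to L^2}+t^{1/2}\|\d_t^j\bar S(t)\|_{\HS}\lesssim\fd_\theta\,t^{-\theta-j}e^{-ct}\;.
\end{equation*}
\end{lem}
\begin{proof}
The resolvent identity gives
\begin{equation}\label{eq:resid}
\rR_a(z)-\rR_b(z)=\big(1+(\mu-z)\rR_a(z)\big)\big(\rR_a(\mu)-\rR_b(\mu)\big)\big(1+(\mu-z)\rR_b(z)\big)\;.
\end{equation}
The outer factors are bounded for $z\in\Sigma$ and $0\le\mu\le\scal z$. With $\mu=0$ and \eqref{eq:res}, the left side has norm $\lesssim\fd\wedge\scal z^{-1}$, so $\fd_\theta\lesssim\fd^\theta$. With $\mu=\scal z$, it has norm $\lesssim\fd_\theta\scal z^{\theta-1}$. This gives $\fd\lesssim\fd_\theta$ and, by the contour integral, the bound in operator norm. For the Hilbert--Schmidt norm, differentiate $\bar S(2t)=\bar S(t)S_a(t)+S_b(t)\bar S(t)$.
\end{proof}

Now assume the setting of Theorem~\ref{th:main}. The operator $\lL_0$ is self-adjoint. Its domain is $\hH^2=W^{2,2}\cap H^1_0$, with equivalent norms (\cite[Chapters~2 and~3]{Gri85}). The homogenised matrix of $a^\top$ is $\widehat a^\top$. Hence
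\begin{equation*}
a^\top(\mathbf e_j+\nabla\chi_j^*)-\widehat a^\top\mathbf e_j=\nabla^\perp\sigma_j
\end{equation*}
for periodic functions $\sigma_j$ of mean zero, because the left side is divergence free with mean zero. By Meyers' estimate, $\nabla\chi^*\in L^p(\T^2)$ for some $p>2$. So $\chi^*$ and $\sigma$ are bounded.

Let $\vartheta_\eps$ solve $\div(a_\eps^\top\nabla\vartheta_\eps)=0$ in $\dD$ componentwise, with boundary value $\chi^*(\cdot/\eps)$. Set
\begin{equation*}
\Xi_\eps=\eps\big(\chi^*(\cdot/\eps)-\vartheta_\eps\big)\in H_0^1(\dD;\R^2)\;.
\end{equation*}
The maximum principle, and testing the equation with $y^2\vartheta_\eps$, give
\begin{equation}\label{eq:cacc}
\|\vartheta_\eps\|_{L^\infty}\lesssim1\;,\qquad\|\Xi_\eps\|_{L^\infty}\lesssim\eps\;,\qquad\|y\nabla\vartheta_\eps\|_{L^2}\lesssim\|\nabla y\|_{L^2}\quad\text{for }y\in\cC_c^\infty(\dD)\;.
\end{equation}

\begin{lem}\label{lem:periodic}
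For the pair $(a_\eps,\widehat a)$, we have $\fd_{1/2}\lesssim\eps$. Moreover, for $\operatorname{Re}z\ge1$ and $g\in\hH^2$,
\begin{equation}\label{eq:expansion}
(\rR_\eps^\top-\rR_0)(z)g=\big(z^{-1}-\rR_\eps^\top(z)\big)(\Xi_\eps\cdot\nabla g)+O_{L^2}\big(\eps|z|^{-3/2}\|g\|_{\hH^2}\big)\;.
\end{equation}
\end{lem}
\begin{proof}
For $v\in\cC^\infty(\overline\dD)$, with summation over $j$,
\begin{equation*}
a_\eps^\top\nabla(v+\Xi_\eps\cdot\nabla v)-\widehat a^\top\nabla v=\eps\nabla^\perp\big(\sigma_j(\cdot/\eps)\big)\d_jv-\eps a_\eps^\top\nabla\vartheta_{\eps,j}\,\d_jv+\Xi_{\eps,j}\,a_\eps^\top\nabla\d_jv\;.
\end{equation*}
Test this with $\nabla y$, where $y\in\cC_c^\infty(\dD)$. After integration by parts, the first two terms become
\begin{equation*}
-\eps\int\sigma_j(\cdot/\eps)\nabla^\perp\d_jv\cdot\nabla y+\eps\int y\,a_\eps^\top\nabla\vartheta_{\eps,j}\cdot\nabla\d_jv\;.
\end{equation*}
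By \eqref{eq:cacc}, we obtain
\begin{equation}\label{eq:twoscale}
\|\lL_\eps^*(v+\Xi_\eps\cdot\nabla v)-\lL_0v\|_{\hH^{-1}}\lesssim\eps\|v\|_{W^{2,2}}\;.
\end{equation}
By ellipticity, this also bounds $\|\Xi_\eps\cdot\nabla v\|_{\hH^1}$ by $C\|v\|_{W^{2,2}}$. So both estimates extend to $v\in W^{2,2}(\dD)$ by density.

Take $v=\rR_0(z)g$ with $g\in L^2$, and apply $z-\lL_\eps^*$ to $\rR_\eps^\top(z)g-v-\Xi_\eps\cdot\nabla v\in\hH^1$. By \eqref{eq:twoscale} and \eqref{eq:res},
\begin{equation*}
\rR_\eps^\top(z)g-v=\big(1-z\rR_\eps^\top(z)\big)(\Xi_\eps\cdot\nabla v)+O_{L^2}\big(\eps|z|^{-1/2}\|v\|_{\hH^2}\big)\;.
\end{equation*}
Since $|z|^{1/2}\|v\|_{\hH^1}+\|v\|_{\hH^2}\lesssim\|g\|_{L^2}$, taking adjoints gives $\fd_{1/2}\lesssim\eps$. If $g\in\hH^2$, then $\|v\|_{\hH^2}\lesssim|z|^{-1}\|g\|_{\hH^2}$. Also, $v-g/z=z^{-1}\rR_0(z)\lL_0g$ has $\hH^1$ norm $\lesssim|z|^{-3/2}\|g\|_{\hH^2}$. This gives \eqref{eq:expansion}.
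\end{proof}

\section{Some functional inequalities}

We use the following standard bounds (see \cite[Chapter~2]{BCD11}):
\begin{gather}
|\scal{f,v}|\lesssim\|f\|_{\cC^{-\kappa}}\|v\|_{L^1}^{1-\kappa}\|v\|_{W^{1,1}(\R^2)}^\kappa\;,\label{eq:duality}\\
\|fv\|_{\cC^{-\kappa}}\lesssim\|f\|_{\cC^{-\kappa}}\|v\|_{\cC^{2\kappa}}\;,\qquad\|vy\|_{W^{1,1}}+\|vy\|_{\hH^{1-\kappa}}\lesssim\|v\|_{\hH^1}\|y\|_{\hH^1}\;.\label{eq:products}
\end{gather}
The first one, applied to dyadic spectral blocks, shows that $\cC^{-\kappa}\subset\hH^{-2\kappa}$. For the last one, note that $vy\in W^{1,p}(\R^2)$ for all $p<2$. On a Lipschitz domain, $\hH^{1-\kappa}$ consists of the functions in $H^{1-\kappa}(\R^2)$ that vanish outside $\dD$ (\cite[Chapter~3 and Appendix~B]{McL00}), so Sobolev embedding applies.

If $\omega$ is bounded and $1$-periodic, Poincar\'e's inequality on cells of size $\eps$ gives
\begin{equation}\label{eq:osc}
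\Big|\int_{\R^2}\Big(\omega(x/\eps)-\int_{\T^2}\omega\Big)y(x)\md x\Big|\lesssim\eps\|\omega\|_{L^\infty}\|\nabla y\|_{L^1}\;,\qquad y\in W^{1,1}(\R^2)\;.
\end{equation}

\begin{lem}\label{lem:sup}
Let $\Theta$ be a random field on a fixed box in $\R^d$, $d\le4$, in a Wiener chaos of order at most $N$. Let $\ell\in(0,1]$, $\beta>0$ and $\sigma'<\sigma\le1$. Suppose $\sup_y\|\Theta(y)\|_{L^2_\omega}\lesssim\ell^\sigma$ and $\|\,\|\Theta\|_{\cC^\beta}\|_{L^2_\omega}\lesssim\ell^{-N}$. Then $\|\,\|\Theta\|_{L^\infty}\|_{L^2_\omega}\lesssim\ell^{\sigma'}$.
\end{lem}
\begin{proof}
Averaging over balls of radius $h\le1$ gives $\|\Theta\|_{L^\infty}\lesssim h^{-d/p}\|\Theta\|_{L^p}+h^\beta\|\Theta\|_{\cC^\beta}$. Take $h=\ell^{(N+1)/\beta}$ and $p$ large, and use hypercontractivity.
\end{proof}

The next lemma is the classical bound for Schur products.

\begin{lem}\label{lem:schur}
Let $T$ be an operator on $L^2(\dD)$ with a square integrable kernel. Let $p,q$ be measurable maps from $\dD$ to the unit ball of a separable Hilbert space. Multiplying the kernel by $\scal{p(x),q(y)}$ increases neither the operator norm nor the Hilbert--Schmidt norm.
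\end{lem}
\begin{proof}
The second claim is immediate. In an orthonormal basis, the new bilinear form is $(f,g)\mapsto\sum_m\scal{T(q_mf),p_mg}$. The first claim follows by Cauchy--Schwarz.
\end{proof}

For continuous functions from $(0,1]$ to a Banach space $X$, and for $\alpha,\gamma\in(0,1]$ and $\eta\in\R$, define
\begin{equation}\label{eq:norms}
\begin{split}
\|g\|_{\gamma,\eta;X}&=\sup_t\frac{\|g(t)\|_X}{t^\eta}+\sup_{s<t\le2s}\frac{\|g(t)-g(s)\|_X}{s^{\eta-\gamma}(t-s)^\gamma}\;,\\
[f]_{\alpha,\eta;X}&=\sup_{s<t\le2s}\frac{\|\int_s^tf(r)\md r\|_X}{s^{\eta-\alpha}(t-s)^\alpha}\;.
\end{split}
\end{equation}
Both decrease when an index is lowered. For a bounded bilinear product, we have $\|gg'\|_{\gamma,\eta+\eta'}\lesssim\|g\|_{\gamma,\eta}\|g'\|_{\gamma,\eta'}$. If $\|\d_t^jg(t)\|_X\le t^{\eta-j}$ for $j=0,1$, then $\|g\|_{1,\eta;X}\lesssim1$.

\begin{lem}\label{lem:young}
Let $f:(0,1]\to X$ be continuous and integrable.

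\emph{(i)} If $\alpha+\gamma>1$ and the product $X\times X'\to Y$ is bounded, then
\begin{equation*}
[fg]_{\alpha,\eta+\eta';Y}\lesssim[f]_{\alpha,\eta;X}\|g\|_{\gamma,\eta';X'}\;.
\end{equation*}

\emph{(ii)} Suppose $\|\d_t^jk(t)\|_{X\to Y}\le t^{-\sigma-j}$ for $j\le2$, where $\sigma\ge0$ and $0<\alpha-\sigma<1$. If $\eta>0$, then
\begin{equation*}
\|k*f\|_{\alpha-\sigma,\eta-\sigma;Y}\lesssim[f]_{\alpha,\eta;X}\;.
\end{equation*}
\end{lem}
\begin{proof}
We normalise the norms on the right to $1$. For $s<t\le2s$, the Young--Lo\`eve inequality (\cite{You36}) gives
\begin{equation*}
\Big\|\int_s^tf(r)\big(g(r)-g(s)\big)\md r\Big\|_Y\lesssim s^{\eta+\eta'-\alpha-\gamma}(t-s)^{\alpha+\gamma}\;.
\end{equation*}
Adding $(\int_s^tf)g(s)$ proves (i).

For (ii), dyadic summation and $\eta>0$ give $\|\int_r^tf\|_X\lesssim t^{\eta-\alpha}(t-r)^\alpha$ for all $0\le r<t$. Integrating by parts, for $0\le s<t$,
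\begin{equation}\label{eq:parts}
\int_s^tk(t-r)f(r)\md r=k(t-s)\int_s^tf-\int_s^tk'(t-r)\Big(\int_r^tf\Big)\md r\;.
\end{equation}
This has norm $\lesssim t^{\eta-\alpha}(t-s)^{\alpha-\sigma}$. Taking $s=0$ bounds $k*f(t)$.

Now let $h=t-s\le s$. The increment $k*f(t)-k*f(s)$ is the sum of \eqref{eq:parts} and $k_h*f(s)$, where $k_h=k(\cdot+h)-k$. Applying \eqref{eq:parts} to $k_h$ on $[0,s]$, we bound the latter by a multiple of
\begin{equation*}
hs^{\eta-\sigma-1}+s^{\eta-\alpha}\int_0^sr^{\alpha-\sigma-1}\Big(1\wedge\frac hr\Big)\md r\lesssim s^{\eta-\alpha}h^{\alpha-\sigma}\;.\qedhere
\end{equation*}
\end{proof}

\end{document}
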